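\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,xspace,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IPC}{\textnormal{\textsc{Isometric Path Cover}}\xspace}
\newcommand{\IPP}{\textnormal{\textsc{Isometric Path Partition}}\xspace}
\newcommand{\NMTS}{\textnormal{\textsc{Numerical Matching with Target Sums}}\xspace}

\title{A Short Proof that Isometric Path Cover is Hard:\\ Pathwidth Three and Treewidth Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\IPC asks whether $k$ shortest paths suffice to cover the vertices of a given graph. Chakraborty, Defrain, Foucaud, Mari and Tale recently proved that this problem is NP-complete on graphs of pathwidth at most 287.

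We give a much shorter proof of their theorem. The graph of our reduction is a cycle with two duplicated vertices, some leaves and some ears. Its analysis uses two counts and one distance computation.

The same proof shows hardness on planar graphs of pathwidth at most 3 and treewidth at most 2. The treewidth bound is optimal unless $\mathsf P=\mathsf{NP}$, and the result answers a question of the same authors about planar graphs.

\vskip5pt\noindent\textbf{Keywords:} \IPC, NP-completeness, pathwidth, treewidth, series-parallel graphs.
\end{abstract}

\section{Introduction}

This paper explains why covering a graph by shortest paths stays difficult when the graph has small width. We call a path \emph{isometric} when no shorter path joins its two endpoints, and we study the following problem, which originates in the game of Cops and Robber~\cite{FF01}.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
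\IPC\\
\textbf{Input:} A simple, undirected, unweighted graph $G$ and an integer $k$.\\
\textbf{Question:} Is $V(G)$ the union of the vertex sets of at most $k$ isometric paths of $G$?
\end{minipage}}
\medskip

Its complexity on graphs of bounded treewidth was raised in~\cite{CDDFGG22,DFPT24}. Chakraborty, Defrain, Foucaud, Mari and Tale settled the question by proving NP-completeness for pathwidth at most 287~\cite[Theorem~1.1]{CDFMT26}. To our knowledge, theirs is the only earlier proof of hardness for bounded treewidth.

\subsection{Our results}

We prove their theorem in the following stronger form.

\begin{theorem}\label{thm:main}
\IPC is NP-complete on planar graphs that have pathwidth at most $3$, treewidth at most $2$, and a feedback vertex set of size at most $2$.
\end{theorem}

We reduce from \NMTS, in which numbers $x_j$ and $y_\ell$ must be paired so that their sums are prescribed targets $z_i$. Each number becomes a position on a cycle of length $2D$. The numbers $x_j$ and $y_\ell$ are marked by leaves, and the target $z_i$ by an ear with $2D-z_i$ vertices. A path coming from the leaf of $x_j$ can cover $D-x_j$ vertices at one end of the ear before it ceases to be isometric. A path coming from the leaf of $y_\ell$ can cover $D-y_\ell$ vertices at the other end. Together they cover the ear exactly when $x_j+y_\ell\le z_i$. Duplicating two antipodal vertices of the cycle forces the paths to approach the ears from the intended directions.

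The problem is polynomial-time solvable on block graphs~\cite{PC05}, and hence on forests. So the treewidth bound cannot be lowered unless $\mathsf P=\mathsf{NP}$. The conclusion of~\cite{CDFMT26} asks whether \IPC is fixed-parameter tractable for treewidth on planar graphs. Under the same assumption, Theorem~\ref{thm:main} rules out even an XP algorithm.

\subsection{Related works}

\IPC is NP-hard on chordal graphs~\cite{CDDFGG22}. It is in XP for the parameter $k$~\cite{DFPT24} and for treewidth plus diameter~\cite{CDFMT26}. Its vertex-disjoint variant, \IPP, is in XP for treewidth alone~\cite{CDFMT25}. Among other metric problems, \textsc{Geodetic Set} is hard for constant pathwidth and feedback vertex set number~\cite{Tale25}, and \textsc{Metric Dimension} was recently shown to be hard for treewidth two~\cite{Benoit26}. Our source problem has been used before to prove hardness on series-parallel graphs, for instance by Kriege, Kurpicz and Mutzel for maximum common subgraphs~\cite{KKM18}.

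\paragraph{Contrast with the earlier reduction.}
The reduction of~\cite{CDFMT26} starts from a constrained matching problem whose hardness is derived from edge-coloring. It colors the elements with 16 colors, encodes each choice by a gadget with 94 non-leaf vertices, and connects the gadgets through up to 32 interchanges by arms of two signs. All paths of its covers run between leaves. In our graph, paths stop inside the ears, and the stopping point records the choice. This removes the need for choice gadgets, colors and signs.

We keep four ideas from~\cite{CDFMT26}. Leaves use up the available endpoints. Many vertices with a common neighborhood force many paths through one place, as in their interchanges. Dedicated paths cover the backbone of the graph, as with their spine. Finally, a summation turns inequalities into equalities. We use none of their lemmas.

\subsection{Organisation of this paper}

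Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:hardness} contains the whole proof of Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. The length of a path counts its edges, and $d(u,v)$ is the distance between $u$ and $v$ in $G$. An \emph{IP-cover} is a family of isometric paths that together contain every vertex. Isometric paths are induced, and their subpaths are isometric. A nontrivial isometric path stays isometric when it is extended to a vertex of degree one.

A \emph{tree-decomposition} assigns sets of vertices, called \emph{bags}, to the nodes of a tree. Each edge must lie in a bag, and the bags containing any given vertex must form a nonempty subtree. The \emph{treewidth} is the least $w$ for which all bags can have size at most $w+1$. The \emph{pathwidth} is defined in the same way, with the tree required to be a path. A \emph{feedback vertex set} is a set of vertices whose deletion leaves a forest.

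\section{\textsc{Isometric Path Cover} Hardness with Respect to Pathwidth and Treewidth}\label{sec:hardness}

We recall the source problem, build the graph, bound its width, and then prove the two directions of the equivalence.

\subsection{The source problem: numerical matching with target sums}

\begin{definition}[\NMTS]
The input consists of positive integers $x_1,\dots,x_n$, $y_1,\dots,y_n$ and $z_1,\dots,z_n$. The question is whether there is a \emph{numerical matching}, that is, a pair of permutations $\sigma,\tau$ of $[n]$ with $x_{\sigma(i)}+y_{\tau(i)}=z_i$ for all $i\in[n]$.
\end{definition}

The following textbook fact is the only outside result in the proof.

\begin{theorem}[{Garey and Johnson~\cite[problem SP17]{GJ79}}]\label{thm:gj}
\NMTS is NP-complete in the strong sense, that is, even when its numbers are written in unary.
\end{theorem}

Fix an instance written in unary, with $n\ge1$. We may assume that
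\begin{equation}\label{eq:sum}
\sum_{i=1}^n x_i+\sum_{i=1}^n y_i=\sum_{i=1}^n z_i,
\end{equation}
since otherwise the answer is no. After doubling all the numbers, we may also assume that each is at least $2$. Let $D$ be the largest number plus $2$, so that all of them lie between $2$ and $D-2$. Introduce four dummy numbers
\[
x_{n+1}=x_{n+2}=y_{n+1}=y_{n+2}=D.
\]

\subsection{Construction of the graph}

The graph $G$ has three parts, shown in Figure~\ref{fig:graph}.

\paragraph{The ring.}
Take a cycle $v_0v_1\cdots v_{2D-1}v_0$, and write $v_{2D}=v_0$. Replace each of the two antipodal vertices $v_1$ and $v_{D+1}$ by $n+1$ copies, each adjacent to the two neighbors of the original vertex. These copies are the \emph{twins}, and the resulting graph $R$ is the \emph{ring}. Deleting the twins splits $R$ into two paths: the \emph{upper side} $v_2\cdots v_D$ and the \emph{lower side} $v_{D+2}\cdots v_{2D}$. Every twin has one neighbor on each side.

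\paragraph{The leaves.}
For each $j\in[n+2]$, attach a leaf $s_j$ to $v_{x_j}$ on the upper side and a leaf $t_j$ to $v_{D+y_j}$ on the lower side.

\paragraph{The ears.}
For each $i\in[n]$, add a path $E_i$ of $2D-z_i$ new vertices, called an \emph{ear}. Join its first vertex to $v_0$ on the lower side and its last vertex to $v_{z_i}$ on the upper side.

\medskip
The reduction outputs $(G,k)$, where $k=2n+2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt},
 twin/.style={circle,draw,fill=white,inner sep=1.8pt}]
\draw[blue!35,line width=4pt,line join=round]
 (2.5,3.8)--(2.5,3)--(0,3)--(0,1.5)--(0,0)--(2.8,1.4);
\draw[orange!55,line width=4pt,line join=round]
 (5.5,-0.8)--(5.5,0)--(9,0)--(9,1.5)--(9,3)--(6,3)--(3.2,1.6);
\draw (0,3)--(9,3) (0,0)--(9,0) (0,0)--(6,3);
\draw (2.5,3)--(2.5,3.8) (5.5,0)--(5.5,-0.8);
\draw (8.8,3.8)--(9,3)--(9.8,3.8) (-0.8,-0.8)--(0,0)--(0.2,-0.8);
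\foreach \a in {-0.6,0,0.6}{
 \draw (0,0)--(\a,1.5)--(0,3) (9,0)--(9+\a,1.5)--(9,3);
 \node[twin] at (\a,1.5) {}; \node[twin] at (9+\a,1.5) {};}
\node[dot,label=left:{$v_0$}] at (0,0) {};
\node[dot,label=left:{$v_2$}] at (0,3) {};
\node[dot,label=below:{$v_{x_j}$}] at (2.5,3) {};
\node[dot,label=above:{$v_{z_i}$}] at (6,3) {};
\node[dot,label=right:{$v_D$}] at (9,3) {};
\node[dot,label=right:{$v_{D+2}$}] at (9,0) {};
\node[dot,label=above:{$v_{D+y_\ell}$}] at (5.5,0) {};
\node[dot,label=above:{$s_j$}] at (2.5,3.8) {};
\node[dot,label=below:{$t_\ell$}] at (5.5,-0.8) {};
\node[dot,label=above:{$s_{n+1}$}] at (8.8,3.8) {};
\node[dot,label=above:{$s_{n+2}$}] at (9.8,3.8) {};
\node[dot,label=below:{$t_{n+1}$}] at (-0.8,-0.8) {};
\node[dot,label=below:{$t_{n+2}$}] at (0.2,-0.8) {};
\node[dot] at (2.8,1.4) {}; \node[dot] at (3.2,1.6) {};
\node at (3.5,1.2) {$E_i$};
\node[left] at (-0.75,1.5) {\small twins of $v_1$};
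\node[right] at (9.75,1.5) {\small twins of $v_{D+1}$};
\end{tikzpicture}
\caption{The ring with one ear, one leaf of each kind, and the four dummy leaves. Horizontal lines and the ear stand for long paths. When $x_j+y_\ell=z_i$, the two highlighted paths cover $E_i$.}
\label{fig:graph}
\end{figure}

\subsection{Width and size of the construction}

\begin{lemma}[Width and size]\label{lem:width}
The graph $G$ is planar, has pathwidth at most $3$ and treewidth at most $2$, and $G-\{v_0,v_D\}$ is a forest. It can be built in polynomial time.
\end{lemma}

\begin{proof}
There are $O(nD)$ vertices and edges, and $D$ is bounded by the unary input size up to a constant factor.

Consider the fan formed by the path $v_2\cdots v_Dv_{D+2}\cdots v_{2D-1}$ and a vertex $v_0$ adjacent to all of it. The fan is planar and has treewidth $2$. We obtain $G$ from it by deleting, duplicating and subdividing edges and by attaching leaves. These operations preserve planarity and keep the treewidth at most $2$.

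In $G-v_0$, every ear, every twin of $v_1$ and every leaf is a pendant path, except that $t_{n+1}$ and $t_{n+2}$ are isolated. Every remaining cycle therefore uses two twins of $v_{D+1}$, and so contains $v_D$.

For the pathwidth, visit $v_2,\dots,v_D,v_{D+2},\dots,v_{2D-1}$ in order. At each vertex $v$, scan each path pendant at $v$, with bags consisting of $v$ and at most two consecutive vertices of that path. Move to the next vertex $v'$ with the bag $\{v,v'\}$, except between $v_D$ and $v_{D+2}$, where we use one bag $\{v_D,w,v_{D+2}\}$ per twin $w$ of $v_{D+1}$. End with $\{t_{n+1},t_{n+2}\}$. Adding $v_0$ to all bags gives a path-decomposition of $G$ with bags of size at most $4$.
\end{proof}

\subsection{Constructing a cover from a numerical matching}

We first determine how far an isometric path can go into an ear. The next two lemmas serve in both directions of the reduction.

\begin{lemma}[Ears cannot be traversed]\label{lem:ear}
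Let $P$ be an isometric path. Then $P$ contains no whole ear, and every maximal subpath of $P$ outside the ring contains an endpoint of $P$.
\end{lemma}

\begin{proof}
The path $E_i$ has length $2D-z_i-1>D$, while its ends are at distance at most $z_i+2\le D$. Hence it is not a subpath of $P$, and as $P$ is induced, $P$ misses one of its vertices. A maximal subpath outside the ring that contains no endpoint of $P$ would lie in an ear. Since ear vertices have degree two, it would be the whole ear.
\end{proof}

In particular, a shortest path between two ring vertices stays in the ring. The distance between $v_a$ and $v_b$ is thus the same as in the original cycle, and is at most $D$.

\begin{lemma}[Depth in an ear]\label{lem:depth}
Let $i\in[n]$, $2\le p\le D$ and $1\le\alpha\le 2D-z_i$. Each of the following paths is isometric if and only if $\alpha\le D-\min(p,z_i)$:
\begin{enumerate}[label=(\alph*),nosep]
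\item a shortest path from $v_p$ to $v_0$, continued through the first $\alpha$ vertices of $E_i$;
\item a shortest path from $v_{D+p}$ to $v_{z_i}$, continued through the last $\alpha$ vertices of $E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=z_i$. By Lemma~\ref{lem:ear}, a shortest path from a ring vertex to a vertex of $E_i$ follows the ring to $v_0$ or $v_z$ and then stays in $E_i$. So we only need to compare with the route that enters the ear from its other end, which uses $2D-z+1-\alpha$ edges outside the ring.

The distances from $v_p$ to $v_0$ and $v_z$ are $p$ and $|z-p|$. Those from the antipodal vertex $v_{D+p}$ are $D-p$ and $D-|z-p|$. The two paths are therefore isometric exactly when, respectively,
\begin{align*}
p+\alpha&\le |z-p|+(2D-z+1-\alpha),\\
D-|z-p|+\alpha&\le D-p+(2D-z+1-\alpha).
\end{align*}
Since $p+z-|z-p|=2\min(p,z)$, both inequalities read $2\alpha\le 2(D-\min(p,z))+1$. For integers, this means $\alpha\le D-\min(p,z)$.
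\end{proof}

\begin{lemma}[Forward implication]\label{lem:forward}
If a numerical matching exists, then $G$ has an IP-cover of size $k$.
\end{lemma}

\begin{proof}
For each $i\in[n]$, put $j=\sigma(i)$ and $\ell=\tau(i)$, and take the two paths
\begin{align*}
&s_j,\ v_{x_j},\dots,v_1,v_0, &&\text{then the first $D-x_j$ vertices of $E_i$};\\
&t_\ell,\ v_{D+y_\ell},\dots,v_{D+1},v_D,\dots,v_{z_i}, &&\text{then the last $D-y_\ell$ vertices of $E_i$}.
\end{align*}
Their parts in the ring have lengths $x_j$ and $D+y_\ell-z_i=D-x_j$. Both lengths are below $D$, so these parts are shortest paths, and the two paths are isometric by Lemma~\ref{lem:depth}. They cover $E_i$, because $(D-x_j)+(D-y_\ell)=2D-z_i$.

Add the two isometric paths
\[
s_{n+1},v_D,\dots,v_1,v_0,t_{n+1}
\qquad\text{and}\qquad
s_{n+2},v_D,v_{D+1},\dots,v_{2D},t_{n+2},
\]
which cover both sides of the ring. All leaves are now covered. Each of $v_1$ and $v_{D+1}$ appears in $n+1$ of the listed paths, and we use a different twin for each appearance. These $2n+2$ paths cover $G$.
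\end{proof}

\subsection{Recovering a numerical matching from a cover}

Fix an IP-cover $\mathcal P$ of $G$ with at most $k$ paths. A \emph{prefix} of an ear is a nonempty proper initial segment of it, and a \emph{suffix} is a nonempty proper final segment. A \emph{piece} is a leaf, a prefix or a suffix. A leaf is \emph{attached} at its neighbor, a prefix at $v_0$, and a suffix of $E_i$ at $v_{z_i}$.

\begin{lemma}[Shape of the cover]\label{lem:shape}
The cover $\mathcal P$ has the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item Each path consists of a path in the ring, called its \emph{core}, and one piece attached at each end of the core.
\item Each leaf lies on exactly one path. Each ear $E_i$ meets exactly two paths: a path $P_i$ in a prefix, and a path $Q_i$ in a suffix.
\item Each core has one end on the upper side and the other on the lower side.
\end{enumerate}
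\end{lemma}

\begin{proof}
We first count endpoints. Each of the $2n+4$ leaves is an endpoint of a path. By Lemma~\ref{lem:ear}, each of the $n$ ears meets at least two paths, and each of these has an endpoint in that ear. This already accounts for $4n+4=2k$ endpoints, so there are no others. Hence $|\mathcal P|=k$, each leaf lies on exactly one path, and each ear meets exactly two paths. Moreover, the two endpoints of every path lie in different components of $G-V(R)$. Lemma~\ref{lem:ear} now gives~(i). Two prefixes cannot cover an ear, and neither can two suffixes, which gives~(ii).

We next count twins. No piece is attached at a twin, so a twin on a core is an internal vertex of that core. A core cannot contain two twins of the same vertex, since with their two neighbors they would form a cycle in it. It cannot contain twins of both $v_1$ and $v_{D+1}$ either: these are at distance $D$, so the core would have length at least $D+2$. There are $2n+2=k$ twins to cover, so each of the $k$ cores contains exactly one. A core changes sides precisely when it passes through a twin, which proves~(iii).
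\end{proof}

\begin{lemma}[Reverse implication]\label{lem:reverse}
If $G$ has an IP-cover of size at most $k$, then a numerical matching exists.
\end{lemma}

\begin{proof}
Take the paths $P_i$ and $Q_i$ of Lemma~\ref{lem:shape}. By~(iii), the core of $P_i$ joins $v_0$ to a vertex $v_{p_i}$, and the core of $Q_i$ joins $v_{z_i}$ to a vertex $v_{D+q_i}$, where $2\le p_i,q_i\le D$. The two paths cover $E_i$, so Lemma~\ref{lem:depth} gives
\[
2D-z_i\le\bigl(D-\min(p_i,z_i)\bigr)+\bigl(D-\min(q_i,z_i)\bigr).
\]
Thus $\min(p_i,z_i)+\min(q_i,z_i)\le z_i$. Both minima are positive, so neither equals $z_i$, and
\begin{equation}\label{eq:key}
p_i+q_i\le z_i<D.
\end{equation}

Since $q_i<D$, the piece of $Q_i$ attached at $v_{D+q_i}$ is neither a prefix nor a dummy leaf, as those are attached at $v_{2D}$. It is therefore a leaf $t_{\tau(i)}$ with $\tau(i)\in[n]$ and $y_{\tau(i)}=q_i$.

This holds for every $i$, so every path that has a suffix as one piece has a leaf as the other. Hence the piece of $P_i$ attached at $v_{p_i}$ is not a suffix. Since $p_i<D$, it is a leaf $s_{\sigma(i)}$ with $\sigma(i)\in[n]$ and $x_{\sigma(i)}=p_i$.

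Each $P_i$ and each $Q_i$ thus meets only the ear $E_i$, so these $2n$ paths are distinct. As no leaf lies on two paths, $\sigma$ and $\tau$ are permutations of $[n]$. By~\eqref{eq:key}, we have $x_{\sigma(i)}+y_{\tau(i)}\le z_i$ for all $i$. By~\eqref{eq:sum}, none of these inequalities is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in NP, since a minimal cover has at most $|V(G)|$ paths and each can be checked by breadth-first search. By Lemmas~\ref{lem:width}, \ref{lem:forward} and~\ref{lem:reverse}, our construction is a polynomial-time reduction from unary \NMTS to \IPC on the stated class. Theorem~\ref{thm:gj} completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A cycle with leaves, ears and two duplicated vertices is enough to make \IPC NP-complete. In terms of treewidth, the boundary of tractability therefore lies between $1$ and $2$.

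For pathwidth, only the value $2$ is left undecided. Our graphs have unbounded degree and are not outerplanar, so it is also natural to ask about outerplanar graphs, and about graphs of bounded treewidth and bounded degree. The paths of our covers share vertices, so the reduction does not address the question of~\cite{CDFMT26} about \IPP on planar graphs.

\end{document}
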